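\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{numbered}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Yon}{\mathsf{y}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Polynomial pseudomonads from the Yoneda lemma}
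\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Awodey and Newstead \cite{AN18,New18} proved that a natural model has a unit type and dependent sums exactly when its typing map carries a polynomial pseudomonad, and that it also has dependent products exactly when this map is a pseudoalgebra. Their proof rests on Awodey's three characterisations of the type formers and on the general theory of polynomial functors. We derive the theorem from one instance of the Yoneda lemma and the uniqueness of adjustments. The Yoneda lemma gives coordinates on the extension of a representable map, one system for each choice of context extensions. With suitable choices, the extensions of the unit and multiplication act as identities on fibres, and the general theory is no longer needed. We also show by a small example that the conjectured extension of the ambient tricategory to non-cartesian morphisms does not exist.
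\end{abstract}

\section*{Introduction}

\subsection*{Outline of the paper}

Our aim is a simpler proof of \cite[Theorem 3.2.24]{New18}. Section~\ref{secBackground} contains the definitions. In Section~\ref{secRep} we put coordinates on polynomial functors and read off the rules of type theory. In Section~\ref{secPseudo} we use the same coordinates to construct the lifted pseudomonad, and deduce the result (Theorem~\ref{thmMain}) in the form of a bijection between structures. Section~\ref{secFuture} contains the counterexample, which is independent of the proof.

\subsection*{What is simplified}

The proof in \cite{AN18,New18} is the only earlier one known to us. It builds the lifted pseudomonad in an arbitrary locally cartesian closed category, where representability is not available. We use representability throughout. In the presence of dependent sums, the polynomial $p\cdot p$ is represented both by the contexts $\Gamma.A.B$ and by the contexts $\Gamma.\Sigma(A,B)$. The first choice identifies its extension with $P_pP_p$, and the second makes the multiplication a relabelling. Thus a single lemma does the work of several separate results.

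\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.24\textwidth}|p{0.37\textwidth}|p{0.29\textwidth}}
\textbf{Step} & \textbf{In \cite{New18}} & \textbf{Here}\\\hline
Elements of $P_p(p)$ and $p\cdot p$ & Two classification lemmas and the internal language (1.2.11, 1.2.12, 1.2.14) & Lemma~\ref{lemCoord}\\
Rules as pullback squares & Three theorems quoted from \cite{Awo18} (2.1.8--2.1.10) & Lemma~\ref{lemRules}, proved in full\\
$P_p$ preserves pullbacks & Preservation of connected limits, quoted from \cite{GK13} & Lemma~\ref{lemCoord}\\
$P_{p\cdot p}\cong P_pP_p$ & Beck--Chevalley and distributivity (1.2.5, 1.2.6, 1.2.15) & Lemma~\ref{lemCoord}, first choice\\
$P_\eta$, $P_\mu$ are cartesian & General theory of extensions (1.2.17--1.2.19) & Lemma~\ref{lemCoord}, second choice\\
Coherence & Uniqueness of adjustments (3.2.11) & Unchanged
\end{tabular}
\end{center}

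The last step is already one line long in \cite{New18}, and we do not improve on it. Our construction of the lift applies to natural models, which is the generality of the theorem, and not to arbitrary polynomials.

\subsection*{Supporting references}

The ingredients are known; what we contribute is the shorter route through them. Lemma~\ref{lemCoord} is the representable case of \cite[Lemma 5]{Awo18}, with substitution made explicit. The reading of the $\beta$ and $\eta$ rules as inverse laws, including calculation~\eqref{eqLeftInverse}, is standard; see \cite{Awo18,AG,AS25,HX26}. The two sets of representability data for $p\cdot p$ come from the closure properties in \cite[Section 3.3]{New18}, where they are not applied to the pseudomonad. Adjustments, and the use of their uniqueness to obtain coherence, are due to Awodey and Newstead.

Later work treats related statements. Aberl\'e and Spivak \cite{AS25} avoid the tricategory by working with univalent polynomials in homotopy type theory. Awodey \cite{Awo25} analyses the monad laws using identity types. Hua and Xu \cite{HX26} compare the rules with pullback squares by developing polynomial functors in $\pi$-clans.

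We assume the Yoneda lemma and that a presheaf category is locally cartesian closed, with pointwise pullbacks. The bicategory of polynomials \cite{GK13,Web15} is quoted only because the theorem is stated in it (Paragraph~\ref{parBicat}).

\section{Background}\label{secBackground}

Fix a small category $\C$, with presheaf category $\widehat\C$ and Yoneda embedding $\Yon$. We write $x[\sigma]$ for the restriction of $x\in X(\Gamma)$ along $\sigma:\Delta\to\Gamma$. For a map of presheaves $f:Y\to X$, the \textbf{fibre} over $x\in X(\Gamma)$ is the set $f^{-1}(x)\subseteq Y(\Gamma)$. A commutative square in $\widehat\C$ is a pullback if and only if it induces a bijection on every fibre.

\subsection*{Natural models}

\begin{definition}[Natural models \cite{Awo18}]
\textbf{Representability data} for $f:Y\to X$ assign to each $x\in X(\Gamma)$ a morphism $\pp_x:\Gamma.x\to\Gamma$ and an element $\qq_x\in f^{-1}(x[\pp_x])$ which together induce an isomorphism $\Yon(\Gamma.x)\cong\Yon(\Gamma)\times_XY$. A \textbf{natural model} $(\C,p)$ consists of a small category $\C$ with a chosen terminal object and a map $p:\dot\U\to\U$ in $\widehat\C$ with representability data. We write $\Tm(A)=p^{-1}(A)$.
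\end{definition}

\begin{numbered}
Thus each morphism $\Delta\to\Gamma.x$ has a unique expression $\ang{\sigma,y}$, with $\sigma:\Delta\to\Gamma$ and $y\in f^{-1}(x[\sigma])$. Put $\s(y)=\ang{\id,y}$ and $\sigma.x=\ang{\sigma\circ\pp_{x[\sigma]},\qq_{x[\sigma]}}$. Comparing components gives
\begin{equation}\label{eqSubst}
\ang{\pp_x,\qq_x}=\id,\qquad
\ang{\sigma,y}\circ\tau=\ang{\sigma\tau,y[\tau]},\qquad
(\sigma.x)\circ\ang{\tau,y}=\ang{\sigma\tau,y}.
\end{equation}
\end{numbered}

\begin{definition}[Type formers]\label{defRules}
Let $A$ range over $\U(\Gamma)$ and $B$ over $\U(\Gamma.A)$. We suppress the arguments $A,B$ of term operations.
\begin{enumerate}
\item[(a)] A \textbf{unit type} consists of $\mathbf 1_\Gamma\in\U(\Gamma)$ and $\star_\Gamma\in\Tm(\mathbf 1_\Gamma)$, such that $u=\star_\Gamma$ for all $u\in\Tm(\mathbf 1_\Gamma)$.
\item[(b)] \textbf{Dependent sum types} consist of types $\Sigma(A,B)\in\U(\Gamma)$; terms $\pair(a,b)\in\Tm(\Sigma(A,B))$ for $a\in\Tm(A)$ and $b\in\Tm(B[\s(a)])$; and terms $\fst(c)\in\Tm(A)$ and $\snd(c)\in\Tm(B[\s(\fst(c))])$ for $c\in\Tm(\Sigma(A,B))$; such that
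\[
\fst(\pair(a,b))=a,\qquad\snd(\pair(a,b))=b,\qquad\pair(\fst(c),\snd(c))=c.
\]
\item[(c)] \textbf{Dependent product types} consist of types $\Pi(A,B)\in\U(\Gamma)$; terms $\lambda(b)\in\Tm(\Pi(A,B))$ for $b\in\Tm(B)$; and terms $\app(c,a)\in\Tm(B[\s(a)])$ for $c\in\Tm(\Pi(A,B))$ and $a\in\Tm(A)$; such that
\[
(\beta)\quad\app(\lambda(b),a)=b[\s(a)],\qquad\qquad(\eta)\quad\lambda(\app(c[\pp_A],\qq_A))=c.
\]
\end{enumerate}
All operations must be \textbf{stable}, that is, commute with each substitution $\sigma:\Delta\to\Gamma$. Here $\sigma$ acts on arguments over $\Gamma.A$ by restriction along $\sigma.A$.
\end{definition}

These are the rules of \cite[Sections 1.1 and 2.2]{New18}. The equational presentation there gives $\mathbf 1$ and $\star$ in the terminal context and imposes $u=\star$ only for $u=\qq_{\mathbf 1}$. This is equivalent, since every term of type $\mathbf 1_\Gamma$ is a restriction of $\qq_{\mathbf 1}$.

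\subsection*{Polynomials}

\begin{definition}[Polynomials and their extensions \cite{GK13}]\label{defPoly}
A \textbf{polynomial} from $1$ to $1$ in $\widehat\C$ is a map $f:Y\to X$. Let $g:Y'\to X'$ be another.
\begin{enumerate}
\item[(a)] The \textbf{extension} $P_f$ sends $Z$ to the dependent product along $f$ of $Y\times Z\to Y$. So $P_fZ$ lies over $X$, and there is a map $\ev:P_fZ\times_XY\to Z$ which induces a bijection between maps $W\to P_fZ$ over $X$ and maps $W\times_XY\to Z$. For $k:Z'\to Z$, the map $P_f(k)$ over $X$ is defined by $\ev(P_f(k)(w),y)=k(\ev(w,y))$.
\item[(b)] A \textbf{cartesian morphism} $\varphi:f\Rightarrow g$ is a pullback square with sides $f$, $g$, $\varphi_0:X\to X'$ and $\varphi_1:Y\to Y'$. Its extension $P_\varphi:P_fZ\to P_gZ$ is the map over $\varphi_0$ defined by $\ev(P_\varphi(w),\varphi_1(y))=\ev(w,y)$.
\item[(c)] The \textbf{identity} polynomial is $i_1=\id_1$. The \textbf{composite} $g\cdot f$ is the pullback of $f$ along $\ev:P_gX\times_{X'}Y'\to X$, followed by the projection to $P_gX$.
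\end{enumerate}
\end{definition}

\begin{numbered}\label{parBicat}
Polynomials and cartesian morphisms form a bicategory $\mathbf{Poly}^{\mathrm{cart}}_{\widehat\C}$ with these identities and composites; see \cite{GK13} or \cite[Section 3.1]{Web15}. Write $\K$ for its category of polynomials from $1$ to $1$. This gives meaning to whiskered morphisms such as $p\cdot\mu$ and to the associativity and unit constraints, which we suppress. We shall never need to compute any of them.
\end{numbered}

\section{Polynomials and representability}\label{secRep}

\begin{lemma}[Coordinates]\label{lemCoord}
Any choice of representability data for $f:Y\to X$ gives a bijection
\[
(P_fZ)(\Gamma)\;\cong\;\{(x,z)\mid x\in X(\Gamma),\ z\in Z(\Gamma.x)\},
\]
sending $w$ over $x$ to $(x,\ev(w[\pp_x],\qq_x))$. In these coordinates,
\[
\ev((x,z)[\sigma],y)=z[\ang{\sigma,y}],\qquad
(x,z)[\sigma]=(x[\sigma],z[\sigma.x]),\qquad
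P_f(k)(x,z')=(x,k(z')).
\]
In particular, the fibre of $P_f(k)$ over $(x,z)$ is $k^{-1}(z)$.
\end{lemma}

\begin{proof}
Take $W=\Yon(\Gamma)$ in Definition~\ref{defPoly}(a). Elements $w$ over $x$ correspond to maps $\Yon(\Gamma.x)\to Z$, the map for $w$ being $\ang{\sigma,y}\mapsto\ev(w[\sigma],y)$. By the Yoneda lemma these maps correspond to their values $z\in Z(\Gamma.x)$ at $\id=\ang{\pp_x,\qq_x}$, and the value at $\ang{\sigma,y}$ is $z[\ang{\sigma,y}]$. This proves the bijection and the first equation. The value at $\sigma.x$ gives the second equation, and the third is the definition of $P_f(k)$.
\end{proof}

From now on $(\C,p)$ is a natural model and $P=P_p$.

\begin{lemma}[Type formers are cartesian morphisms]\label{lemRules}
Choices of a unit type, of dependent sum types and of dependent product types correspond bijectively to cartesian morphisms
\[
\eta:i_1\Rightarrow p,\qquad\mu:p\cdot p\Rightarrow p,\qquad\zeta:P(p)\Rightarrow p,
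\]
respectively.
\end{lemma}

\begin{proof}
The fibres of $i_1$ are singletons. Both $p\cdot p$ and $P(p)$ have codomain $P\U$. By Lemma~\ref{lemCoord} its elements are the pairs $(A,B)$, with $\ev((A,B),a)=B[\s(a)]$, and
\[
(p\cdot p)^{-1}(A,B)=\{(a,b)\mid a\in\Tm(A),\ b\in\Tm(B[\s(a)])\},\qquad
P(p)^{-1}(A,B)=\Tm(B).
\]
By the same lemma, substitution acts on these data as in Definition~\ref{defRules}. So commutative squares from the three maps to $p$ are precisely stable operations $(\mathbf 1,\star)$, $(\Sigma,\pair)$ and $(\Pi,\lambda)$. Such a square is a pullback when its term operation is bijective on each fibre. We must show that this holds if and only if the rest of the structure exists, and that the rest is then unique.

The equation for $\mathbf 1$ says that $\Tm(\mathbf 1_\Gamma)=\{\star_\Gamma\}$. The equations for $\Sigma$ say that $(\fst,\snd)$ is the inverse of $\pair$, and the inverse of a stable bijection is stable. This settles the first two cases.

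For $\Pi$, let $\app$ be any operation satisfying $(\beta)$. Stability of $\lambda$ and \eqref{eqSubst} give
\begin{equation}\label{eqLeftInverse}
\app(\lambda(b)[\pp_A],\qq_A)=\app(\lambda(b[\pp_A.A]),\qq_A)=b[(\pp_A.A)\circ\s(\qq_A)]=b.
\end{equation}
Hence $c\mapsto\app(c[\pp_A],\qq_A)$ is a left inverse of $\lambda$. Rule $(\eta)$ says that it is also a right inverse, so $(\eta)$ holds if and only if $\lambda$ is bijective. Finally, if $\lambda$ is bijective then $(\beta)$ has the unique solution $\app(c,a)=\lambda^{-1}(c)[\s(a)]$. This is stable because $\s(a)\circ\sigma=(\sigma.A)\circ\s(a[\sigma])$ by \eqref{eqSubst}.
\end{proof}

\section{Polynomial pseudomonads}\label{secPseudo}

\begin{definition}[Adjustments \cite{AN18}]\label{defAdj}
Let $f:Y\to X$ and $g:Y'\to X'$. For a cartesian morphism $\varphi:f\Rightarrow g$, let $D_\varphi$ be a chosen pullback of $Y'$ along $\varphi_0$, and let $\varphi_2:D_\varphi\to Y$ be the comparison isomorphism. An \textbf{adjustment} $\varphi\Rrightarrow\psi$ between parallel morphisms is a map $\alpha:D_\varphi\to D_\psi$ with $\psi_2\circ\alpha=\varphi_2$.
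\end{definition}

\begin{numbered}\label{parUnique}
This equation has exactly one solution, $\alpha=\psi_2^{-1}\circ\varphi_2$, and it is invertible. Hence \emph{every required adjustment exists uniquely, and every equation between parallel adjustments holds}. In particular, adjustments make $\K$ a 2-category, and every endofunctor of $\K$ and natural transformation between such is 2-functorial or 2-natural in a unique way. For the same reason, $\mathbf{Poly}^{\mathrm{cart}}_{\widehat\C}$ becomes a $\mathbf{2Cat}$-enriched bicategory with adjustments as its 3-cells.
\end{numbered}

\begin{definition}[Polynomial pseudomonads {\cite[3.2.17]{New18}}]
A \textbf{polynomial pseudomonad} $\mathbb P$ on $p$ consists of cartesian morphisms $\eta:i_1\Rightarrow p$ and $\mu:p\cdot p\Rightarrow p$, and invertible adjustments
\[
\mu\circ(p\cdot\mu)\Rrightarrow\mu\circ(\mu\cdot p),\qquad
\mu\circ(\eta\cdot p)\Rrightarrow\id_p,\qquad
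\mu\circ(p\cdot\eta)\Rrightarrow\id_p.
\]
These are subject to the pentagon and triangle axioms, each of which equates two parallel adjustments.
\end{definition}

Pseudoalgebras are defined through the following pseudomonad on $\K$.

\begin{construction}[The lift]\label{cnsLift}
Let $\mathbb P$ be a polynomial pseudomonad on $p$. Its \textbf{lift} is the pseudomonad $(P,h,m)$ on $\K$ which applies $P$ to maps and to squares. The components $h_k:k\Rightarrow P(k)$ and $m_k:PP(k)\Rightarrow P(k)$ are the naturality squares at $k$ of
\[
\mathrm{Id}\cong P_{i_1}\xrightarrow{\ P_\eta\ }P
\qquad\text{and}\qquad
PP\cong P_{p\cdot p}\xrightarrow{\ P_\mu\ }P.
\]
\end{construction}

\begin{proof}[Verification]
Let $\varphi:k\Rightarrow l$ be cartesian. By Lemma~\ref{lemCoord}, the square $P(\varphi)$ acts on the fibre over $(A,z)$ as the bijection $\varphi_1:k^{-1}(z)\to l^{-1}(\varphi_0(z))$. So $P$ is an endofunctor of $\K$. To obtain $h$ and $m$ we choose representability data for $i_1$ and $p\cdot p$ in two ways.

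\emph{First choice.} For $i_1$, take the extension of $\Gamma$ to be $\Gamma$ itself. Lemma~\ref{lemCoord} then reads $P_{i_1}\cong\mathrm{Id}$. The fibre of $p\cdot p$ over $(A,B)[\sigma]$ consists of the pairs $a\in\Tm(A[\sigma])$, $b\in\Tm(B[\ang{\sigma,a}])$, so for $p\cdot p$ we may take
\[
\Gamma.(A,B)=\Gamma.A.B,\qquad\ang{\sigma,(a,b)}=\ang{\ang{\sigma,a},b}.
\]
Then $\sigma.(A,B)=(\sigma.A).B$, since by \eqref{eqSubst} both send $\ang{\ang{\tau,a},b}$ to $\ang{\ang{\sigma\tau,a},b}$. Lemma~\ref{lemCoord} now describes both $P_{p\cdot p}Z$ and $PPZ$ as the presheaf of triples $(A,B,z)$ with $z\in Z(\Gamma.A.B)$, naturally in $Z$. This is the usual currying isomorphism, since evaluation at $(a,b)$ and evaluation at $a$ and then $b$ both give $z[\ang{\s(a),b}]$.

\emph{Second choice.} Let $\varphi:f\Rightarrow p$ be $\eta$ or $\mu$. As $\varphi$ is a pullback square, $f$ has representability data $\Gamma.x=\Gamma.\varphi_0(x)$, with $\pp_x=\pp_{\varphi_0(x)}$ and with $\qq_x$ determined by $\varphi_1(\qq_x)=\qq_{\varphi_0(x)}$. The definition of $P_\varphi$ gives $\ev(P_\varphi(w)[\pp_x],\varphi_1(\qq_x))=\ev(w[\pp_x],\qq_x)$, which in these coordinates says
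\[
P_\varphi(x,z)=(\varphi_0(x),z).
\]
So the naturality square of $P_\varphi$ at $k$ is the identity on each fibre $k^{-1}(z)$, and is therefore a pullback.

Thus $h$ and $m$ are natural transformations between endofunctors of $\K$. The remaining data of a pseudomonad are families of invertible adjustments, and the remaining axioms equate parallel adjustments. Paragraph~\ref{parUnique} supplies both.
\end{proof}

\begin{definition}[Polynomial pseudoalgebras {\cite[3.2.22]{New18}}]
A \textbf{polynomial pseudoalgebra} over $\mathbb P$ is a pseudoalgebra for its lift. It consists of a polynomial $k$, a cartesian morphism $\zeta:P(k)\Rightarrow k$, and invertible adjustments
\[
\zeta\circ P(\zeta)\Rrightarrow\zeta\circ m_k,\qquad\zeta\circ h_k\Rrightarrow\id_k.
\]
These are subject to two coherence axioms, each of which equates two parallel adjustments.
\end{definition}

\begin{theorem}[Awodey--Newstead {\cite[3.2.24]{New18}}]\label{thmMain}
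For every natural model $(\C,p)$, the following hold.
\begin{enumerate}
\item[(a)] The model admits a unit type and dependent sum types if and only if $p$ carries a polynomial pseudomonad $\mathbb P$ in $\widehat\C$.
\item[(b)] Given any such $\mathbb P$, the model admits dependent product types if and only if $p$ carries the structure of a polynomial pseudoalgebra over $\mathbb P$.
\end{enumerate}
In each part, the choices of structure on the two sides correspond bijectively.
\end{theorem}

\begin{proof}
By Paragraph~\ref{parUnique}, each pair of cartesian morphisms $\eta:i_1\Rightarrow p$ and $\mu:p\cdot p\Rightarrow p$ underlies exactly one polynomial pseudomonad. Likewise each cartesian morphism $\zeta:P(p)\Rightarrow p$ underlies exactly one pseudoalgebra for the lift of Construction~\ref{cnsLift}. Lemma~\ref{lemRules} identifies these morphisms with the choices of the respective type formers.
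\end{proof}

\section{Future work}\label{secFuture}

Our argument uses the invertibility of $\varphi_2$. A general morphism of polynomials consists of a map $\varphi_0$ and an arbitrary map $\varphi_2:D_\varphi\to Y$ over $X$, and composites satisfy $(\psi\circ\varphi)_0=\psi_0\circ\varphi_0$. Definition~\ref{defAdj} still makes sense for these, and \cite[Conjecture 3.2.8]{New18} proposes that it yields a $\mathbf{2Cat}$-enriched bicategory. This already fails in $\mathbf{Set}$.

\begin{example}[Adjustments cannot be whiskered in general]
Let $f$ be the identity of a singleton, $g$ the identity of $\{0,1\}$, and $k$ the inclusion $\{0\}\to\{0,1\}$. The two points give cartesian morphisms $\varphi^0,\varphi^1:f\Rightarrow g$, so there is an adjustment $\varphi^0\Rrightarrow\varphi^1$. Define $\psi:g\Rightarrow k$ by $\psi_0=\id$ and $\psi_2=k$. Then $D_{\psi\circ\varphi^j}\cong k^{-1}(j)$ is a singleton for $j=0$ and is empty for $j=1$. So there is no adjustment $\psi\circ\varphi^0\Rrightarrow\psi\circ\varphi^1$.
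\end{example}

Hence polynomials, arbitrary morphisms and adjustments do not form a 2-category. This refutes the conjecture, and also \cite[Lemma 3.2.9]{New18}. Theorem~\ref{thmMain} is unaffected, since it involves only cartesian morphisms. An extension to all morphisms will need a different notion of 3-cell.

\begin{thebibliography}{Awo25}

\bibitem[AG]{AG} C.~Angiuli and D.~Gratzer. \emph{Principles of Dependent Type Theory}. Book manuscript.

\bibitem[AN18]{AN18} S.~Awodey and C.~Newstead. Polynomial pseudomonads and dependent type theory. arXiv:1802.00997, 2018.

\bibitem[AS25]{AS25} C.~B.~Aberl\'e and D.~I.~Spivak. Polynomial universes in homotopy type theory. \emph{Electronic Notes in Theoretical Informatics and Computer Science} 5 (MFPS 2025). arXiv:2409.19176.

\bibitem[Awo18]{Awo18} S.~Awodey. Natural models of homotopy type theory. \emph{Mathematical Structures in Computer Science} 28:241--286, 2018. Numbering as in arXiv:1406.3219.

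\bibitem[Awo25]{Awo25} S.~Awodey. Algebraic type theory, part 1: Martin-L\"of algebras. arXiv:2505.10761, 2025.

\bibitem[GK13]{GK13} N.~Gambino and J.~Kock. Polynomial functors and polynomial monads. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 154:153--192, 2013.

\bibitem[HX26]{HX26} J.~Hua and Y.~Xu. Polynomial functors in $\pi$-clans for the semantics of type theory. arXiv:2602.05689, 2026.

\bibitem[New18]{New18} C.~Newstead. \emph{Algebraic models of dependent type theory}. PhD thesis, Carnegie Mellon University, 2018. arXiv:2103.06155.

\bibitem[Web15]{Web15} M.~Weber. Polynomials in categories with pullbacks. \emph{Theory and Applications of Categories} 30:533--598, 2015.

\end{thebibliography}
\end{document}
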